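\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bM}{\mathbb M}
\newcommand{\bH}{\mathbf H}
\newcommand{\pl}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

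\begin{document}
\title[Spectral flow on arbitrary open sets]{Spectral flow for Dirac operators
with local boundary conditions on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a graded Dirac operator on a closed Riemannian manifold and let
$\Om$ be an \emph{arbitrary} open subset. We construct a measure on $\pl\Om$
by means of which every bounded measurable Hermitian endomorphism $F$ defines
a local realization $D_F$ of $D$ on $\Om$. If the Toeplitz operator $T_F$ on
the associated Hardy space is Fredholm, then $D_F$ is selfadjoint with compact
resolvent. We show that the spectral flow from $D_F$ to $g^{-1}D_Fg$ is then
minus the index of the compression of $g$ to the positive spectral subspace of
$T_F$. The Fredholm condition is necessary for the problem to be stable under
small changes of $F$.

It follows that the spectral flow formula of Gorokhovsky and Lesch holds
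without any regularity of the boundary, and for endomorphisms $F$ which need
be neither continuous nor Clifford linear.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a Dirac operator on a graded Clifford module $\cE=\cE^0\oplus\cE^1$
over a compact even dimensional manifold with smooth boundary, and let $J$ be
Clifford multiplication by the inward normal. A smooth invertible Hermitian
endomorphism $F$ of $\cE^0$ over the boundary which commutes with the boundary
Clifford action gives an elliptic selfadjoint boundary condition
\begin{equation}\label{EqClassical}
 f^1=JFf^0 .
\end{equation}
Gorokhovsky and Lesch \cite{GL} proved that for a smooth $U(N)$--valued
function $g$ the spectral flow from the realization $D_F$ to $g^{-1}D_Fg$ is
\begin{equation}\label{EqGL}
 \SF(D_F,g)=\SF(B^+,g)=-\SF(B^-,g).
\end{equation}
Here $B^\pm$ are the boundary Dirac operators on the positive and negative
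eigenbundles of $F$.

The problem originates in Prokhorova's work \cite{Pr1} on planar domains; see
also \cite{KN}. Yu \cite{Yu} extended \eqref{EqGL} to higher spectral flow.
Family index theorems for first order selfadjoint elliptic boundary problems
were proved by Prokhorova \cite{Pr2} on surfaces and by Ivanov \cite{I1,I2} in
all dimensions. In all of these papers the boundary is smooth, and the
boundary condition is elliptic in the sense of Shapiro--Lopatinskii.

On a rough domain already the construction of the operator is a problem. For
the MIT bag condition on Lipschitz domains see \cite{BKMP}, and for shell
interactions on rough surfaces see \cite{Be}. Engel and Lyko \cite{EL} attach
$K$--homology classes to regular local boundary conditions on Lipschitz
domains. A general open set has no normal and no surface measure, so
\eqref{EqClassical} has no meaning there. We know of no earlier construction,
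on such a set, of a local selfadjoint realization with discrete spectrum.

In this paper we remove all assumptions on the boundary. We write
\eqref{EqClassical} in a weak form which involves only a measure $\mu$ on
$\pl\Om$, and we prove the following.
\begin{enumerate}[\upshape(1)]
\item Every open set carries a measure suitable for this purpose (Theorem
\ref{ThmExist}). The boundary may be fractal, have positive volume, or have
infinitely many components. On a Lipschitz domain one can take the surface
measure, and the boundary condition is then \eqref{EqClassical}.
\item Let $F$ be any bounded measurable Hermitian endomorphism whose Toeplitz
operator $T_F$ on the Hardy space in $L^2(\mu)$ is Fredholm. Then $D_F$ is
selfadjoint with compact resolvent, and $\SF(D_F,g)$ is a Toeplitz index on
$\pl\Om$ (Theorem \ref{ThmMain}). The hypothesis holds if and only if
$D_{F+\lambda}$ is a continuous family of selfadjoint Fredholm operators for
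small real $\lambda$ (Proposition \ref{PropF}).
\item Suppose $SF+FS\ge c>0$ for a continuous, invertible, Hermitian, Clifford
linear $S$. Then \eqref{EqGL} holds, with $B^\pm$ taken on a smooth
hypersurface near $\pl\Om$ (Theorem \ref{ThmGL}). The theorem of \cite{GL} is
the case of a smooth boundary and a smooth $F=S$.
\end{enumerate}
We treat Dirac operators only, because the proof of (1) uses the maximum
principle.

Instead of the heat kernel we use the sesquilinear form of $D_F$, which is
easy to analyze modulo compact operators. Several ingredients have
predecessors. Defining a boundary condition by a form and a boundary measure
follows the treatment of the Robin Laplacian in \cite{AW}. In the plane, our
form domain is the one used for the $\bar\partial$--Robin problem in
\cite{ABLO,Du}. The reduction of spectral flow to Cauchy data is the theme of
\cite{BF}. Toeplitz operators on Cauchy data spaces, and the cobordism
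invariance of their index, are studied in \cite{BDT} for smooth domains and in
\cite{MMT} for uniformly rectifiable ones.

Section \ref{SecPrelim} collects what we need about spectral flow. In Section
\ref{SecMain} we define the boundary conditions and prove the spectral flow
formulas. The construction of the measure is independent of these arguments
and is given in Section \ref{SecMeas}, together with examples which show that
the choice of measure matters.

\section{Preliminaries}\label{SecPrelim}

\subsection{Spectral flow}
We write $S\equiv T$ if $S-T$ is compact. An operator $\Phi$ is
\emph{essentially unitary} if $\Phi^*\Phi\equiv1$ and $\Phi\Phi^*\equiv1$. For
an orthogonal projection $P$ and a Fredholm operator $G$ with $[P,G]\equiv0$
put
\[
 \ind(P,G):=\ind(PGP+1-P).
\]
This integer depends only on the classes of $P$ and $G$ modulo compact
operators. It is invariant under homotopies of these classes and under
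conjugation by essentially unitary operators, and it is additive in $P$.

A family of selfadjoint operators $A_t$ is \emph{graph continuous} if
$(A_t+i)^{-1}$ is norm continuous. Graph continuous paths of selfadjoint
Fredholm operators have a spectral flow; as in \cite{GL}, the eigenvalue $0$
counts as positive. Suppose that $A$ has compact resolvent, and that the
unitary $g$ preserves $\Dom A$ and has bounded commutator with $A$. Then we put
\[
 \SF(A,g):=\SF\bigl((A+tg^{-1}[A,g])_{0\le t\le1}\bigr).
\]
We use the following standard facts, see \cite{BLP} and \cite[Sec.~3]{L}.
\begin{enumerate}[\upshape(S1)]
\item Spectral flow is additive under concatenation and invariant under
homotopies with fixed endpoints. It vanishes on paths along which the
dimension of the kernel is constant.
\item Let $T_t$ be a norm continuous path of bounded selfadjoint Fredholm
operators with $T_t\equiv T_0$, and let $P_t=1_{[0,\infty)}(T_t)$. Then
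$\SF(T_t)=\ind(P_0\colon\ran P_1\to\ran P_0)$.
\item For a Dirac operator $B$ on a closed manifold and a smooth unitary
matrix function $g$ one has $\SF(B,g)=-\ind(1_{[0,\infty)}(B),g)$.
\end{enumerate}

\begin{lemma}\label{LemBounded}
Let $T$ be bounded, selfadjoint and Fredholm. Let $G$ be invertible and
essentially unitary with $G^*TG\equiv T$. Then the segment from $T$ to $G^*TG$
has spectral flow $-\ind(P,G)$, where $P=1_{[0,\infty)}(T)$.
\end{lemma}
\begin{proof}
Write $G=U|G|$, so that $U$ is unitary and $|G|\equiv1$. Continue the segment
by the path $|G|^rU^*TU|G|^r$, with $r$ running from $1$ to $0$. By (S1) this
does not change the spectral flow. By (S2) the whole path has spectral flow
$\ind(P\colon U^*\ran P\to\ran P)=\ind(P,U^*)=-\ind(P,G)$.
\end{proof}

\subsection{Operators defined by forms}
Let $\iota\colon W\to\cL$ be a bounded injective map of Hilbert spaces with
dense range. A bounded selfadjoint operator $\bA$ on $W$ has an
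\emph{associated operator} $A$ in $\cL$, defined by
\[
 f\in\Dom A,\ Af=h\quad\Longleftrightarrow\quad
 f=\iota x\ \text{ and }\ \bA x=\iota^*h\ \text{ for some }x\in W.
\]
It is symmetric, since $\langle A\iota x,\iota x'\rangle=\langle\bA x,x'\rangle$.

\begin{prop}\label{PropForm}
\begin{enumerate}[\upshape a)]
\item If $\bA\pm i\iota^*\iota$ are Fredholm, then they are invertible, $A$ is
selfadjoint, and
\begin{equation}\label{EqRes}
 (A\pm i)^{-1}=\iota(\bA\pm i\iota^*\iota)^{-1}\iota^* .
\end{equation}
\item Let $\bA_t$ be a norm continuous path of such operators. If all $\bA_t$
and $A_t$ are Fredholm, then $\SF(A_t)=\SF(\bA_t)$.
\end{enumerate}
\end{prop}
\begin{proof}
a) The imaginary part of $\langle(\bA\pm i\iota^*\iota)x,x\rangle$ is
$\pm\|\iota x\|^2$. Hence the two operators are injective. They are Fredholm
and adjoint to each other, so they are invertible. The right hand side of
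\eqref{EqRes} is a right inverse of $A\pm i$. A symmetric operator for which
$A\pm i$ are onto is densely defined and selfadjoint.

b) Put $\bM_s=(1-s)\iota^*\iota+s$ and write $\iota=U\bM_0^{1/2}$ with $U$
unitary. Define selfadjoint Fredholm operators in $W$ by
\[
 A_{0,t}=U^*A_tU,\qquad A_{s,t}=\bM_s^{-1/2}\bA_t\bM_s^{-1/2}\quad(0<s\le1).
\]
For all $(s,t)\in[0,1]^2$ we have
$(A_{s,t}+i)^{-1}=\bM_s^{1/2}(\bA_t+i\bM_s)^{-1}\bM_s^{1/2}$, so the family is
graph continuous. Moreover $\dim\Ker A_{s,t}=\dim\Ker\bA_t$ does not depend on
$s$, and $A_{1,t}=\bA_t$. The claim follows from (S1).
\end{proof}

\section{The main results}\label{SecMain}

\subsection{Boundary conditions on an open set}
Let $X$ be a closed Riemannian manifold of dimension $n\ge2$ and let
$\cE=\cE^0\oplus\cE^1$ be a graded Hermitian Clifford module over $X$. Let $D$
be a Dirac operator on $\cE$, by which we mean an odd, formally selfadjoint,
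first order operator with $[D,\phi]=\mathsf c(d\phi)$, where
$\mathsf c(\xi)^2=-|\xi|^2$. Let $\Om\subset X$ be any nonempty open set.
This setting includes bounded open subsets of $\mathbb R^n$, which embed in a
torus. It also includes compact manifolds with boundary: attach a collar on
which the data become a product, and form the double \cite[Ch.~9]{BW}.

An endomorphism of $\cE$ is \emph{Clifford linear} if it is even and commutes
with all $\mathsf c(\xi)$. We identify it with its restriction to $\cE^0$.
Over a smooth hypersurface these restrictions are exactly the endomorphisms
which commute with the Clifford action of the hypersurface. We tensor with
$\mathbb C^N$ without changing notation, so matrix functions are Clifford
linear.

Let $\mu$ be a finite positive Borel measure on $\pl\Om$. Let $V=V(\Om,\mu)$
be the closure of
\[
 \bigl\{(u|_\Om,\,Du|_\Om,\,u|_{\pl\Om}) : u\in C^\infty(X,\cE^0)\bigr\}
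 \subset L^2(\Om,\cE^0)\oplus L^2(\Om,\cE^1)\oplus L^2(\mu,\cE^0).
\]
Denote the three coordinate maps on $V$ by $j,\delta,\tau$. Then $j$ and
$\tau$ have dense range, $\delta v=D(jv)$ as distributions on $\Om$, and
\begin{equation}\label{EqOne}
 j^*j+\delta^*\delta+\tau^*\tau=1 .
\end{equation}
A smooth Clifford linear endomorphism $h$ defined near $\overline\Om$ acts
boundedly on $V$, with
\begin{equation}\label{EqAction}
 jh=hj,\qquad \tau h=h\tau,\qquad \delta h=h\delta+[D,h]j .
\end{equation}

Let $F\in L^\infty(\mu,\operatorname{End}\cE^0)$ be Hermitian. We define $D_F$
to be $D$, acting on those $f=f^0\oplus f^1\in L^2(\Om,\cE)$ with
$Df\in L^2(\Om,\cE)$ for which there is $v\in V$ with $f^0=jv$ and
\begin{equation}\label{EqBC}
 \langle Df^1,u\rangle_\Om-\langle f^1,Du\rangle_\Om
 =\langle F\tau v,u\rangle_\mu
 \qquad\text{for all }u\in C^\infty(X,\cE^0).
\end{equation}
The domain contains $C_c^\infty(\Om,\cE)$. Testing \eqref{EqBC} with
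$\bar\phi u$ shows that it is invariant under every $\phi\in C^\infty(X)$.
Thus the boundary condition is \emph{local}. If $\pl\Om$ is smooth and $\mu$
is the surface measure $\sigma$, the left hand side of \eqref{EqBC} is
$-\langle Jf^1,u\rangle_\sigma$ by Green's formula. In that case \eqref{EqBC}
is \eqref{EqClassical}.

\begin{dfn}
The measure $\mu$ is \emph{admissible} if
\begin{enumerate}[\upshape({A}1)]
\item $j\colon V\to L^2(\Om,\cE^0)$ is injective and compact;
\item restriction of smooth functions extends to a compact map
$H^1(X)\to L^2(\mu)$.
\end{enumerate}
\end{dfn}

By local trivialization, (A2) then holds for sections as well.

\begin{theorem}\label{ThmExist}
Every open set $\Om\subset X$ has an admissible measure. It can be chosen
equivalent to an average of harmonic measures, and admissible for all Dirac
operators over $X$ at once. If $\Om$ is a Lipschitz domain, then the surface
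measure is admissible.
\end{theorem}

The proof is given in Section \ref{SecMeas}. For the rest of this section
$\mu$ is any admissible measure. We call
$\cH:=\tau(\Ker\delta)\subset L^2(\mu,\cE^0)$ the \emph{Hardy space}.

\begin{lemma}\label{LemHardy}
The space $\cH$ is closed. Let $\Pi$ be the orthogonal projection onto it.
\begin{enumerate}[\upshape a)]
\item We have $\Pi\tau\equiv\tau$ and $\tau\tau^*\equiv\Pi$. The map
$(\Pi\tau,\delta)\colon V\to\cH\oplus L^2(\Om,\cE^1)$ is essentially unitary.
\item $[\Pi,h]\equiv0$ for every continuous Clifford linear $h$ on $\pl\Om$.
\item If $h$ is smooth, unitary and Clifford linear near $\overline\Om$, then
$\ind(\Pi,h)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Define $E\colon L^2(\Om,\cE^1)\to H^1(X,\cE^0)\to V$ by extending by zero,
applying a parametrix of $D$ on $X$, and restricting. By (A2), $E$ is bounded
and $\tau E\equiv0$. Also $jE\equiv0$ and $\delta E\equiv1$. Multiplying
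\eqref{EqOne} by $E$ gives $\delta^*\equiv E$, hence $\delta\delta^*\equiv1$.
So $\delta$ is essentially unitary on $(\Ker\delta)^\perp$. If $P_0$ is the
projection onto $\Ker\delta$, we get $\delta^*\delta\equiv1-P_0$, and then
$\tau^*\tau\equiv P_0$ by \eqref{EqOne}. Therefore $\tau$ is compact on
$(\Ker\delta)^\perp$. On $\Ker\delta$ it has closed range and is essentially
unitary onto that range. This proves a) and the closedness of $\cH$.

b) By uniform approximation we may assume that $h$ is smooth on $X$. Then
$(1-\Pi)h\Pi\equiv(1-\Pi)h\tau\tau^*=(1-\Pi)\tau h\tau^*\equiv0$. The same
holds for $h^*$.

c) By \eqref{EqAction} and (A1), the map in a) intertwines the action of $h$
on $V$ with $\Pi h\Pi\oplus h$, modulo compact operators. Since $h$ is
invertible on $V$ and on $L^2(\Om,\cE^1)$, the index of $\Pi h\Pi$ on $\cH$ is
zero.
\end{proof}

\begin{dfn}
Put $T_F:=\Pi F|_{\cH}$. We call $F$ \emph{elliptic} if $T_F$ is Fredholm.
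\end{dfn}

\begin{remark}\label{RemSmooth}
Let $\pl\Om$ be smooth and $\mu=\sigma$, and let $x$ be the inward distance.
On $\cE^0$ we have $D=J(\pl_x+D^\pl)$ at the boundary, up to terms of order
zero, where $D^\pl$ is the boundary Dirac operator. The space $\cH$ consists
of $L^2$ Cauchy data of solutions of $Du=0$ and contains the smooth ones,
which are dense. So $\Pi$ is the orthogonal Calder\'on projection. This is a
pseudodifferential operator with the same principal symbol $p_+$ as
$1_{[0,\infty)}(D^\pl)$, see \cite[Chs.~12, 14]{BW} and \cite{BLZ}. Hence
\begin{equation}\label{EqCalderon}
 \Pi\equiv1_{[0,\infty)}(D^\pl).
\end{equation}
A smooth $F$ is therefore elliptic if and only if $p_+Fp_+$ is invertible on
$\ran p_+$. This is the Shapiro--Lopatinskii condition for
\eqref{EqClassical}.
\end{remark}

\begin{prop}\label{PropF}
\begin{enumerate}[\upshape a)]
\item If $F$ is elliptic, then $D_F$ is selfadjoint with compact resolvent.
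The elliptic $F$ form an open set in the $L^\infty$ norm, and on this set
$F\mapsto D_F$ is graph continuous.
\item Conversely, suppose that $D_{F+\lambda}$ is a graph continuous family of
selfadjoint Fredholm operators for real $\lambda$ near $0$. Then $F$ is
elliptic.
\end{enumerate}
\end{prop}
\begin{proof}
Put
\[
 W=V\oplus L^2(\Om,\cE^1),\qquad \iota=j\oplus1\colon W\to L^2(\Om,\cE),\qquad
 \bA_F=\begin{bmatrix}\tau^*F\tau&\delta^*\\ \delta&0\end{bmatrix}.
\]
The equation $\bA_F(v,f^1)=\iota^*h$ says that $\delta v=h^1$ and that
$\langle F\tau v,u\rangle_\mu+\langle f^1,Du\rangle_\Om=\langle h^0,u\rangle_\Om$
for all smooth $u$. Taking $u$ supported in $\Om$ gives $Df^1=h^0$, and what
remains is \eqref{EqBC}. Thus $D_F$ is the operator associated with $\bA_F$.

By Lemma \ref{LemHardy} the map $\Phi(v,f^1)=(\Pi\tau v,\delta v,f^1)$ is
essentially unitary. Since $j$ is compact,
\begin{equation}\label{EqCalkin}
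 \Phi(\bA_F-z\iota^*\iota)\Phi^*\equiv
 T_F\oplus\begin{bmatrix}0&1\\1&-z\end{bmatrix},\qquad z\in\mathbb C.
\end{equation}

a) The matrix in \eqref{EqCalkin} has the inverse
$\left[\begin{smallmatrix}z&1\\1&0\end{smallmatrix}\right]$. Hence
$\bA_F-z\iota^*\iota$ is Fredholm for all $z$, and $D_F$ is selfadjoint by
Proposition \ref{PropForm}. Modulo compact operators, $\iota\Phi^*$ picks out
the last component. The lower right entry of the inverse matrix vanishes, so
\eqref{EqRes} is compact. Openness is clear, and continuity follows from
\eqref{EqRes}.

b) Let $P$ be the projection onto $\Ker D_F$. By graph continuity,
$D_{F+\lambda}+P$ is invertible for small real $\lambda$. Regard $\tau$ as a
map on $W$ and put $\bB_z=\bA_F+\iota^*P\iota+z\tau^*\tau$. Then
$\Phi\bB_z\Phi^*\equiv(T_F+z)\oplus
\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, so $\bB_{\pm i}$
are Fredholm. If $\bB_{\pm i}x=0$, taking imaginary parts gives $\tau x=0$.
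Then $(D_F+P)\iota x=0$, and so $x=0$. Hence $\bB_{\pm i}$ are invertible.

Let $Y=\tau\bB_i^{-1}\tau^*$. The resolvent identity gives
$Y-Y^*=-2iYY^*=-2iY^*Y$, so $C=1-2iY$ is unitary. With respect to
$\cH\oplus\cH^\perp$ we have
\[
 C+1\equiv 2T_F(T_F+i)^{-1}\oplus2 .
\]
It therefore suffices to show that $-1$ is not in the spectrum of $C$.

The vectors $\psi=\tau\bB_i^{-1}\iota^*h$ with $h\in L^2(\Om,\cE)$ are dense
in $L^2(\mu,\cE^0)$, because $\iota^*$ and $\tau$ have dense range. For small
real $\lambda$ we can solve $\bB_\lambda x=\iota^*h$, and then
\[
 \psi=\bigl(1-(i-\lambda)Y\bigr)\tau x
 =\frac{i-\lambda}{2i}\Bigl(C-\frac{\lambda+i}{\lambda-i}\Bigr)\tau x .
\]
So $\psi\in\ran(C-\zeta)$ for every $\zeta$ in an open arc $I\ni-1$ which does
not depend on $h$. The spectral measure of $\psi$ therefore gives mass
$O(r^2)$ to the arc of radius $r$ about any $\zeta\in I$. Its derivative
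vanishes at every point of $I$, and hence it gives no mass to $I$. By density,
$C$ has no spectrum in $I$.
\end{proof}

In the situation of \cite{GL} the classical realization is selfadjoint and is
contained in $D_F$, so the two operators coincide.

\subsection{The spectral flow formulas}
Let $g$ be a smooth $U(N)$--valued function on a neighborhood of
$\overline\Om$. By locality and Proposition \ref{PropF}, $\SF(D_F,g)$ is
defined for every elliptic $F$. Let $Q^\pm$ be the projections of
$L^2(\mu,\cE^0)$ onto the positive and the negative spectral subspace of
$T_F$. Since $g$ commutes with $F$, Lemma \ref{LemHardy}\,b) gives
$[Q^\pm,g]\equiv0$.

\begin{theorem}\label{ThmMain}
Let $\Om\subset X$ be any open set, let $\mu$ be an admissible measure, and
let $F$ be bounded, measurable, Hermitian and elliptic. Then
\[
 \SF(D_F,g)=-\ind(Q^+,g|_{\pl\Om})=\ind(Q^-,g|_{\pl\Om}).
\]
\end{theorem}
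\begin{proof}
Let $G$ be the action of $g$ on $W$. It is invertible. By \eqref{EqAction},
\begin{equation}\label{EqG}
 \Phi G\Phi^*\equiv\Pi g\Pi\oplus g\oplus g,
\end{equation}
so $G$ is essentially unitary. The endomorphism $b=g^{-1}[D,g]$ is Hermitian
and odd, and \eqref{EqAction} gives
\[
 G^*\bA_FG=\bA_F+\iota^*b\iota .
\]
Because $b$ is odd, each nonzero entry of $\iota^*b\iota$ contains $j$ or
$j^*$. So this operator is compact. The operator associated with
$\bA_F+t\iota^*b\iota$ is $D_F+tb$. Proposition \ref{PropForm} and Lemma
\ref{LemBounded} now yield
\[
 \SF(D_F,g)=\SF(\bA_F+t\iota^*b\iota)=-\ind\bigl(1_{[0,\infty)}(\bA_F),G\bigr).
\]
By \eqref{EqCalkin} with $z=0$,
\[
 \Phi\,1_{[0,\infty)}(\bA_F)\,\Phi^*\equiv
 Q^+\oplus\frac12\begin{bmatrix}1&1\\1&1\end{bmatrix}.
\]
The second summand commutes exactly with the unitary $g\oplus g$ in
\eqref{EqG}, so it does not contribute to the index. This proves the first
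equality. The second follows from $Q^++Q^-\equiv\Pi$ and Lemma
\ref{LemHardy}\,c).
\end{proof}

Next we express this index through Dirac operators. Assume that there is a
continuous, invertible, Hermitian, Clifford linear endomorphism $S$ on
$\pl\Om$ such that
\begin{equation}\label{EqSign}
 SF+FS\ge c>0\qquad\mu\text{--almost everywhere}.
\end{equation}
If $F$ itself is continuous, invertible and Clifford linear, one can take
$S=F$.

By approximation there is a smooth Clifford linear orthogonal projection $P^+$
on an open neighborhood $\mathcal U$ of $\pl\Om$ with
$\|P^+-1_{(0,\infty)}(S)\|<1$ on $\pl\Om$. Put $P^-=1-P^+$. Let $M\subset\Om$
be a compact $n$--dimensional submanifold with smooth boundary whose interior
contains the compact set $\Om\setminus\mathcal U$. Let $D^\pl$ be the boundary
Dirac operator of $M$, and let
\[
 B^\pm=P^\pm D^\pl P^\pm\quad\text{act on}\quad P^\pm\cE^0|_{\pl M}.
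\]

\begin{theorem}\label{ThmGL}
Let $\Om\subset X$ be any open set and let $\mu$ be an admissible measure.
Every bounded measurable Hermitian $F$ which satisfies \eqref{EqSign} is
elliptic, and
\[
 \SF(D_F,g)=\SF(B^+,g|_{\pl M})=-\SF(B^-,g|_{\pl M}).
\]
\end{theorem}
\begin{proof}
All $F_t=(1-t)F+tS$ satisfy \eqref{EqSign} with a common constant $c'>0$. By
Lemma \ref{LemHardy}\,b),
\[
 T_ST_{F_t}+T_{F_t}T_S\equiv T_{SF_t+F_tS}\ge c' .
\]
So $T_ST_{F_t}$ is Fredholm, and hence so is the selfadjoint operator
$T_{F_t}$. Thus all $F_t$ are elliptic, and the indices $\ind(Q^\pm,g)$ are
the same for $F$ and for $S$.

Modulo compact operators, $h\mapsto\Pi h\Pi$ is a $*$--homomorphism on
continuous Clifford linear endomorphisms. The positive spectral projection of
$T_S$ is therefore $\Pi\,1_{(0,\infty)}(S)$ modulo compact operators. Moreover
$1_{(0,\infty)}(S)$ is homotopic to $P^+$ through Clifford linear projections.
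So Theorem \ref{ThmMain} gives
\begin{equation}\label{Eqh}
 \SF(D_F,g)=-\ind(\Pi,h),\qquad h:=P^+g+P^- .
\end{equation}

It remains to move this index from $\pl\Om$ to $\pl M$. Let
$\Om'=\Om\setminus M$ and $\Om''=X\setminus M$. Then
$\pl\Om'=\pl\Om\sqcup\pl M$ and $\pl\Om''=\pl M$. Give these boundaries the
measures $\mu+\sigma$ and $\sigma$, and mark the corresponding objects with
one or two primes. Choose $\theta\in C^\infty(X)$ equal to $1$ near
$X\setminus\Om$ and to $0$ near $M$. The maps
\[
 u\mapsto(\theta u,(1-\theta)u),\qquad
 (u_1,u_2)\mapsto\theta u_1+(1-\theta)u_2
\]
extend to bounded maps $V'\to V\oplus V''$ and $V\oplus V''\to V'$, and both
preserve boundary values. The first one is bounded below. Since $j$ and $j''$
are injective and compact, so is $j'$. Thus $\mu+\sigma$ is admissible for
$\Om'$.

Each of $\tau'$ and $\tau\oplus\tau''$ factors through the other. By Lemma
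\ref{LemHardy}\,a) it follows that $(1-\Pi')(\Pi\oplus\Pi'')\equiv0$ and
$(1-\Pi\oplus\Pi'')\Pi'\equiv0$. Hence $\Pi'\equiv\Pi\oplus\Pi''$. Now $h$ is
smooth and unitary near $\overline{\Om'}$, so Lemma \ref{LemHardy}\,c) for
$\Om'$ gives
\[
 \ind(\Pi,h)+\ind(\Pi'',h)=0 .
\]
The inward normal of $\Om''$ is opposite to that of $M$, so
\eqref{EqCalderon} gives $1-\Pi''\equiv1_{[0,\infty)}(D^\pl)$. Finally,
$D^\pl-(B^+\oplus B^-)$ has order zero. Using (S3) we obtain
\[
 \ind(\Pi,h)=\ind\bigl(1_{[0,\infty)}(D^\pl),h\bigr)
 =\ind\bigl(1_{[0,\infty)}(B^+),g\bigr)=-\SF(B^+,g|_{\pl M}).
\]
Together with \eqref{Eqh} this is the first formula. The same argument with
$P^-g+P^+$ gives $\ind(Q^-,g)=-\SF(B^-,g|_{\pl M})$, which is the second.
\end{proof}

For smooth $\pl\Om$ and smooth $F=S$ one can take $\pl M$ parallel to $\pl\Om$
and let the distance tend to zero. This recovers \eqref{EqGL}. In general the
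right hand side of Theorem \ref{ThmGL} does not involve $\mu$. Combining this
with Theorem \ref{ThmExist} we get:

\begin{cor}
On every open set $\Om\subset X$ the operator $D$ has local selfadjoint
realizations with compact resolvent. Every continuous, invertible, Hermitian,
Clifford linear $F$ on $\pl\Om$ defines one for each admissible measure, and
$\SF(D_F,g)$ does not depend on that measure.
\end{cor}

In the plane the answer is a winding number, as it is in \cite{Pr1,KN} for
smooth domains.

\begin{cor}
Let $\Om\subset\mathbb C$ be bounded and open, let $\mu$ be admissible, and
let $D$ act as $2\bar\pl$ on the trivial line bundle $\cE^0$. Suppose that
$\pl\Om$ is the disjoint union of closed sets $Y^\pm$ and that $\pm F\ge c>0$
on $Y^\pm$. Then $\SF(D_F,g)$ is the winding number of $\det g$ along the part
of the oriented boundary $\pl M$ which lies near $Y^+$.
\end{cor}
\begin{proof}
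Take $S=\pm1$ on $Y^\pm$. Up to order zero, $B^+$ is $-i\,d/ds$ on the circles
in question.
\end{proof}

\section{Admissible measures}\label{SecMeas}

In this section we prove Theorem \ref{ThmExist}. Condition (A1) requires $\mu$
to be large and (A2) requires it to be small. We first find a measure for
which harmonic extension is compact and restriction is bounded. We then shrink
it slowly enough to make both maps compact.

\subsection{A criterion for compact restriction}
Let $\Delta\ge0$ be the scalar Laplacian of $X$, let $p_t$ be its heat kernel,
and put $L=\Delta+1$. For $a\ge0$ let
\[
 \Gamma_a(x,y)=\int_a^\infty e^{-t}p_t(x,y)\,dt\ge0 .
\]
For $a>0$ this is the smooth kernel of $e^{-aL}L^{-1}$.

\begin{lemma}\label{LemSchur}
Let $\nu$ be a finite positive measure on $X$ with
$\sup_y\int\Gamma_0(x,y)\,d\nu(x)<\infty$. Then restriction extends to a
bounded map $R\colon H^1(X)\to L^2(\nu)$. If
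\[
 r_a(y):=\int(\Gamma_0-\Gamma_a)(x,y)\,d\nu(x)
\]
tends to $0$ uniformly on a Borel set $K$ as $a\to0$, then $1_KR$ is compact.
\end{lemma}
\begin{proof}
For $a>0$ the smoothing operator $e^{-aL/2}L^{-1/2}$ defines a compact map
$R_a\colon L^2(X)\to L^2(\nu)$, and $R_aR_a^*$ has kernel $\Gamma_a$. By
Schur's test the $R_a$ are uniformly bounded. Applying them to $L^{1/2}\phi$
with $\phi$ smooth and letting $a\to0$, we see that $R$ is bounded. Put
$R_0=RL^{-1/2}$. Then $1_KR_aR_a^*1_K$ converges strongly to
$1_KR_0R_0^*1_K$. By Schur's test and the hypothesis on $r_a$, it is a Cauchy
family in norm. So the limit is compact, and hence $1_KR$ is compact.
\end{proof}

\subsection{Arbitrary open sets}
\begin{proof}[Proof of Theorem \ref{ThmExist}]
The statement on Lipschitz domains is contained in Proposition
\ref{PropSurface} below. We prove the rest in five steps.

\emph{Step 1. Harmonic extension.} For $\phi\in C^\infty(X)$ let $H\phi$ be
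the solution of $LH\phi=0$ in $\Om$ with $H\phi-\phi\in H_0^1(\Om)$. Exhaust
$\Om$ by smooth open sets $\Om_k\Subset\Om$, and let $H_k\phi$ be the
classical solution on $\Om_k$. The function $\phi-H_k\phi$, extended by zero,
is the $H^1$--orthogonal projection of $\phi$ onto $H^1_0(\Om_k)$. Hence
$H_k\phi\to H\phi$ in $H^1$, and locally uniformly by interior regularity.

The maximum principle on $\Om_k$ shows that $H\phi\ge0$ if $\phi\ge0$ near
$\pl\Om$, and that
\begin{equation}\label{EqSuper}
 H\phi\le\phi\qquad\text{if }L\phi\ge0 .
\end{equation}
Thus $H\phi(x)=\int\phi\,d\omega_x$ for a positive measure $\omega_x$ on
$\pl\Om$ of mass at most $1$. This is the harmonic measure of $L$. The formula
also defines $H\phi$ for continuous $\phi$.

On $\cE^0$ we have $D^2=\nabla^*\nabla+\mathcal R$ with a unitary connection
$\nabla$ and a Hermitian endomorphism $\mathcal R$ \cite[Sec.~2.1]{BGV}. Fix
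$\kappa>0$ with $\mathcal R+\kappa\ge1$. For $u\in C^\infty(X,\cE^0)$ define
$\bH u$ and $\bH_ku$ as above, with $D^2+\kappa$ in place of $L$. We claim
that
\begin{equation}\label{EqKato}
 |\bH u|\le H|u| .
\end{equation}
This is Kato's inequality. Indeed, put $w=\bH_ku$ and
$q=(|w|^2+\eps^2)^{1/2}$. Since $|dq|\le|\nabla w|$, we have
$q\Delta q\le\operatorname{Re}(\nabla^*\nabla w,w)\le-|w|^2$. Hence
$Lq\le\eps^2/q\le\eps$. The maximum principle gives
$q-\eps\le H_k\bigl((|u|^2+\eps^2)^{1/2}\bigr)$. Now let $k\to\infty$ and then
$\eps\to0$.

\emph{Step 2. A first measure.} Choose compact sets $C_k\subset\Om$ with
$\operatorname{vol}(\Om\setminus C_k)\le2^{-k}$, and put
$\rho=1_\Om+\sum_k1_{\Om\setminus C_k}$. Then $\rho\in L^p$ for every
$p<\infty$, so $L^{-1}\rho$ is bounded on $X$. For each $k$ we have
$\rho\ge k$ on the complement in $\Om$ of a compact set. Define a finite
measure on $\pl\Om$ by
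\[
 \nu=\int_\Om\rho(x)\,\omega_x\,dx .
\]
For $a>0$ we have $L\Gamma_a(\cdot,y)\ge0$, so \eqref{EqSuper} gives
\[
 \int\Gamma_a(x,y)\,d\nu(x)\le\int_\Om\rho(x)\Gamma_a(x,y)\,dx
 \le\|L^{-1}\rho\|_\infty .
\]
By monotone convergence, Lemma \ref{LemSchur} applies to $\nu$.

By the Cauchy--Schwarz inequality $|H\phi|^2\le H(|\phi|^2)$, and therefore
\[
 \int_\Om\rho\,|H\phi|^2\le\int|\phi|^2\,d\nu .
\]
So $H$ extends to a map $L^2(\nu)\to L^2(\Om)$. This map is compact. On
compact subsets of $\Om$ this follows from interior regularity, and the
remaining part has arbitrarily small norm because $\rho$ is large there. By
\eqref{EqKato} the same argument applies to $\bH$. By density, \eqref{EqKato}
holds for all $u\in L^2(\nu,\cE^0)$.

\emph{Step 3. The measure $\mu$.} The functions $r_a$ decrease to $0$
pointwise. By Egorov's theorem and Lemma \ref{LemSchur} there are Borel sets
$K_1\subset K_2\subset\dots\subset\pl\Om$ such that $1_{K_k}R$ is compact and
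$\nu(K_k^c)\to0$. Since $H$ is compact and $1_{K_k^c}\to0$ strongly, we also
have $\|H1_{K_k^c}\|\to0$. Passing to a subsequence we arrange that
\[
 \|H1_{K_k^c}\|\le4^{-k},\qquad\nu(K_k^c)\le8^{-k}\qquad(k\ge1).
\]
Put $K_0=\emptyset$, $Z_k=K_{k+1}\setminus K_k$, and
\[
 \mu=\sum_{k\ge0}4^{-k}\,1_{Z_k}\,\nu .
\]
This measure is equivalent to $\nu$, and its construction does not involve
$D$.

Identify $L^2(\mu)$ with $L^2(\nu)$ by the unitary map
$\varphi\mapsto\sum2^{-k}1_{Z_k}\varphi$. The restriction map
$H^1(X)\to L^2(\mu)$ and the extension map
$\bH\colon L^2(\mu,\cE^0)\to L^2(\Om,\cE^0)$ then become
\[
 \sum_k2^{-k}\,1_{Z_k}R\qquad\text{and}\qquad\sum_k2^k\,\bH1_{Z_k}.
\]
By \eqref{EqKato}, $\|\bH1_{Z_k}\|\le\|H1_{K_k^c}\|$. So both series converge
in norm, and both maps are compact. In particular (A2) holds. Since
$\sum4^k\nu(Z_k)<\infty$, there is also a continuous inclusion
$L^2(\mu)\subset L^1(\nu)$.

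\emph{Step 4. The map $j$ is compact.} For smooth $u$ write $u=\bH u+z$ on
$\Om$, with $z\in H_0^1(\Om,\cE^0)$. Then
\[
 \|Dz\|^2+\kappa\|z\|^2=\langle Du,Dz\rangle_\Om+\kappa\langle u,z\rangle_\Om .
\]
With the elliptic estimate on $X$ this gives
$\|z\|_{H^1(X)}\le C(\|u\|_\Om+\|Du\|_\Om)$. Hence $j-\bH\tau$ is bounded from
$V$ to $H_0^1(\Om,\cE^0)$. By Rellich's theorem and Step 3, $j$ is compact.

\emph{Step 5. The map $j$ is injective.} Let $\chi\in H_0^1(\Om)$ solve
$L\chi=\rho$ in $\Om$. For smooth $\phi$ we have
$\int_\Om\rho(\phi-H\phi)=\langle\phi-H\phi,\chi\rangle_{H^1}
=\langle\phi,\chi\rangle_{H^1}$, that is,
\[
 \int\phi\,d\nu=\int_\Om(\rho\,\phi-\chi\,L\phi).
\]
Take for $\phi$ the pointwise inner product $(u,s)$ of two smooth sections.
Then $L(u,s)-(D^2u,s)$ is a differential expression of first order in $u$.
Since $\chi\in H_0^1(\Om)$, one integration by parts gives
\[
 \Bigl|\int(u,s)\,d\nu\Bigr|\le C_s\bigl(\|u\|_\Om+\|Du\|_\Om\bigr).
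\]
This estimate passes to $V$ because $L^2(\mu)\subset L^1(\nu)$. Now suppose
that $jv=0$. Then $\delta v=D(jv)=0$, so $\int(\tau v,s)\,d\nu=0$ for all
smooth $s$. Hence $\tau v=0$, and so $v=0$.
\end{proof}

\subsection{Surface measure}
Suppose that $\Om$ has finite perimeter. Let $\sigma$ be its perimeter
measure, and let $J$ be Clifford multiplication by the measure theoretic
inward normal. The Gauss--Green formula says that
\begin{equation}\label{EqGauss}
 D(1_\Om u)=1_\Om Du+(Ju)\,\sigma,\qquad u\in C^\infty(X,\cE).
\end{equation}
For $\mu=m\sigma$ with a weight $m>0$, condition \eqref{EqBC} is a weak form
of $f^1=mJFf^0$. The next result therefore allows the coefficient in
\eqref{EqClassical} to be unbounded or degenerate.

\begin{prop}\label{PropSurface}
The measure $m\sigma$ is admissible in each of the following cases.
\begin{enumerate}[\upshape a)]
\item $m=1$, and there is $s>n-2$ such that $\sigma(B_r)\le Cr^s$ for all
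balls $B_r$ of radius $r\le1$.
\item $\Om$ is Lipschitz and $m,m^{-1}\in L^p(\sigma)$, where $p=n-1$ if
$n\ge3$, and $p>1$ if $n=2$.
\end{enumerate}
\end{prop}
\begin{proof}
We first check that both measures $m^{\pm1}\sigma$ satisfy (A2). In case a)
the Gaussian bound for $p_t$ gives
$\int p_t(x,y)\,d\sigma(x)\le Ct^{(s-n)/2}$ for $t\le1$. This is integrable at
$0$, so Lemma \ref{LemSchur} applies with $K=X$. In case b) the trace maps
$H^1(X)$ boundedly into $L^{2p/(p-1)}(\sigma)$ and compactly into
$L^2(\sigma)$. Split $m^{\pm1}$ into a bounded part and a part of small $L^p$
norm, and apply H\"older's inequality.

By duality, (A2) for $m^{-1}\sigma$ says that $\varphi\mapsto\varphi\,\sigma$
is compact from $L^2(m\sigma)$ to $H^{-1}(X)$. So \eqref{EqGauss} extends to
\[
 D(1_\Om jv)=1_\Om\delta v+(J\tau v)\,\sigma,\qquad v\in V,
\]
and the right hand side is a compact map from $V$ to $H^{-1}(X,\cE^1)$.
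Applying a parametrix of $D$ shows that $j$ is compact. If $jv=0$, then
$\delta v=0$, and the same identity gives $\tau v=0$.
\end{proof}

Finally we show that harmonic measure cannot be avoided in general, and that
the exponent $n-1$ cannot be lowered.

\begin{prop}
Let $\mu$ be a finite positive measure on $\pl\Om$ and let $F=1$. In each of
the following cases $D_F$ has no selfadjoint extension with compact resolvent.
\begin{enumerate}[\upshape a)]
\item $\Om\subset\mathbb C$ is a Jordan domain, $D$ acts as $2\bar\pl$ on the
trivial line bundle $\cE^0$, and the classical harmonic measure $\omega$ at a
point $z_0\in\Om$ is not absolutely continuous with respect to $\mu$.
\item $\Om$ is the unit ball of $\mathbb R^n$, $D$ is the flat Dirac operator,
and $d\mu=|y-y_0|\,d\sigma(y)$ with $y_0\in\pl\Om$.
\end{enumerate}
\end{prop}
\begin{proof}
For $h\in L^2(\Om,\cE^0)$ put $v=j^*h$ and $f=jv\oplus\delta v$. By
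\eqref{EqOne}, $f\in\Dom D_F$ and $Df=(h-jv)\oplus\delta v$. So the graph norm
of $f$ is at most $C\|h\|$. An extension with compact resolvent would make
$jj^*$ compact. It therefore suffices to show that $j$ is not compact.

a) Let $\mathcal A$ be the algebra of functions which are holomorphic in $\Om$
and continuous on $\overline\Om$. Polynomials are uniformly dense in
$\mathcal A$ by Walsh's theorem, so $\mathcal A\subset\Ker\delta$. The Riemann
map $\psi$ onto the disc with $\psi(z_0)=0$ extends to a homeomorphism of the
closures. Szeg\H o's theorem \cite[Ch.~IV]{Ga} gives
\[
 \inf\bigl\{\|a\|_\mu^2 : a\in\mathcal A,\ a(z_0)=1\bigr\}
 =\exp\int\log\frac{d\mu}{d\omega}\,d\omega=0 .
\]
For fixed $k$, Cauchy's estimate bounds $\|\psi^ka\|_\Om$ from below uniformly
in such $a$. So there are nonzero $u_k=\psi^ka_k$ with
$\|u_k\|_\mu\le\|u_k\|_\Om$. After normalizing to $\|u_k\|_\Om=1$, they are
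bounded in $V$. They vanish to order $k$ at $z_0$, so they tend weakly to zero
in $L^2(\Om)$. Hence $j$ is not compact.

b) By differentiating the fundamental solution we obtain a nonzero section
$\Psi$ of $\cE^0$ on $\mathbb R^n\setminus\{0\}$ with $D\Psi=0$, homogeneous
of degree $-n$. Put $u_r(x)=r^{-n/2}\Psi\bigl((x-(1+r)y_0)/r\bigr)$. By
scaling, $\|u_r\|_\Om$ and $\|u_r\|_\mu$ stay bounded as $r\to0$, while
$\|u_r\|_\Om$ stays away from zero. Since $u_r\to0$ pointwise in $\Om$, the
map $j$ is not compact.
\end{proof}

In case b) the weight $m=|y-y_0|$ satisfies $m^{\pm1}\in L^p(\sigma)$ for all
$p<n-1$. By Makarov's theorem \cite{Ma}, the measure $\omega$ in case a) is
carried by a set of Hausdorff dimension one. So a) applies, for example, to
the natural Hausdorff measure on the boundary of the von Koch snowflake.

\end{document}
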